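\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The dimension of a sum of tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension of a Hadamard product of irreducible varieties, and that of its amoeba, are dimensions of Minkowski sums of tropical varieties. We compute the dimension of such a sum, with any number of summands, in deterministic polynomial time. The input is a list of cones for each summand, or merely an oracle for its linear projections. We also prove two negative results. For general balanced fans connected in codimension one, evaluating the amoeba dimension formula of Draisma, Rau, and Yuen is equivalent to Hilbert's tenth problem over $\QQ$. And the dimension of a sum of three matroid fans requires exponentially many rank evaluations, although polynomially many suffice for two.
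\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal}
Let $X_1,\ldots,X_k$ be irreducible subvarieties of $(\KK^*)^n$, where $\KK$ is algebraically closed and trivially valued. Their {\em Hadamard product} $X_1\cdots X_k$ is the closure of the set of coordinatewise products $x_1\cdots x_k$ with $x_i\in X_i$. Its dimension is that of the Minkowski sum
\[ \Trop(X_1)+\cdots+\Trop(X_k). \]
One can find this number by trying all ways of picking one cone in each summand, but the number of choices is exponential in $k$.

For linear spaces and $k=2$ there is a good theory. Draisma, Eggleston, Pendavingh, Rau, and Yuen \cite{DEPRY} express the amoeba dimension of a linear space as a minimum over partitions, and evaluate it in polynomial time. Bernstein \cite{Ber} has a formula of the same shape for a product of two linear spaces. Antolini, Dewar, and Tanigawa \cite{ADT} derive both from Dilworth truncation, and refute Bernstein's conjectural formula for three or more factors.

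Our aim is an efficient algorithm for arbitrary irreducible varieties and arbitrary $k$. We show that it suffices to understand the linear projections of each summand separately.

\subsection{Fans and their projections}
By a {\em fan} we mean a nonempty finite union of rational polyhedral cones in $\RR^n$. It is {\em pure} if the cones can be chosen to have equal dimensions. Subspaces and linear maps are rational unless we say otherwise. The image of a fan or subspace $\Sigma$ in $\RR^n/R$ is denoted by $\Sigma/R$.

A fan is {\em admissible} if all its linear images are pure. This is the translation-admissibility of He \cite{He}. For a loopless matroid $M$ on $E$, the {\em matroid fan} $\Sigma(M)\subseteq\RR^E$ is the union of the cones $\RR\one+\sum_j\RR_{\geq0}\one_{F_j}$ over all chains of flats $(F_j)$.

\begin{prop}\label{prop:Adm}
The product $\Sigma_1\times\cdots\times\Sigma_k$ is admissible if the $\Sigma_i$ are tropicalisations of irreducible varieties over $\KK$. It is also admissible if the $\Sigma_i$ are fans of arbitrary loopless matroids.
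\end{prop}

A {\em test set} for $\Sigma$ is a finite set $\cL$ of subspaces such that
\[ \dim(\Sigma/R)=\max_{L\in\cL}\dim(L/R)\quad\text{for every subspace }R. \]
The spans of the cones of $\Sigma$ form a test set. A {\em projection oracle} for $\Sigma$ takes $R$ as input and returns a member of a fixed test set that attains this maximum. The test set itself may be exponentially large.

\subsection{Main results}
Our starting point is the following min-max formula.

\begin{prop}\label{prop:Formula}
If $\Sigma_1,\ldots,\Sigma_k\subseteq\RR^n$ are fans with an admissible product, then
\begin{equation}\label{eq:Formula}
\dim(\Sigma_1+\cdots+\Sigma_k)=\min_R F(R),\qquad\text{where }F(R):=\dim R+\sum_{i=1}^k\dim(\Sigma_i/R)
\end{equation}
and $R$ runs over the subspaces of $\RR^n$.
\end{prop}

The left-hand side is a maximum over exponentially many tuples of cones, and the right-hand side is a minimum over infinitely many subspaces. Our main result is that their common value can be found efficiently.

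\begin{thm}\label{thm:Main}
There is a deterministic algorithm that, given projection oracles for fans $\Sigma_1,\ldots,\Sigma_k\subseteq\RR^n$ with an admissible product, returns $\dim(\Sigma_1+\cdots+\Sigma_k)$ and a minimiser $R$ in \eqref{eq:Formula}. Its running time is polynomial in $n$, $k$, and the maximal bit-length of an oracle answer.

If test sets $\cL_i$ are given as lists, then one can also find, in polynomial time, spaces $L_i\in\cL_i$ whose sum has this dimension.
\end{thm}

\begin{cor}\label{cor:Appl}
Each of the following can be done in deterministic polynomial time, with $k$ and $n$ part of the input.
\begin{enumerate}
\item Given the cones of $\Trop(X_1),\ldots,\Trop(X_k)$, compute $\dim(X_1\cdots X_k)$, and decide whether general translates of $X_1,\ldots,X_k$ have a common point.
\item Given the same data with $\KK=\CC$, compute the dimension of the amoeba of $X_1\cdots X_k$.
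\item For fixed $r$, compute $\dim(\Sigma(M_1)+\cdots+\Sigma(M_k))$ for loopless matroids of rank at most $r$ on $[n]$. This includes Hadamard products of any number of linear spaces of dimension at most $r$.
\item For fixed $r$, compute the transcendence degree of polynomials
\[ f_j=g_{1j}(x^{(1)})\cdots g_{kj}(x^{(k)}),\qquad j=1,\ldots,n. \]
Here the $x^{(i)}$ are disjoint blocks of $r$ variables, and the $g_{ij}$ are nonzero polynomials over $\QQ$ in dense representation.
\end{enumerate}
\end{cor}

Balancing and connectedness in codimension one are no substitute for admissibility.

\begin{example}
Let $T\subseteq[k]\times A\times B$, where $A,B$ are disjoint $k$-sets. In $\RR\oplus\RR^{A\cup B}$, let $\Sigma_i$ be the union of the planes $\langle e_a,e_b\rangle$ with $(i,a,b)\in T$ and the planes $\langle e_0,e_a\rangle$ with $a\in A$. These fans are balanced and connected in codimension one. The sum $\RR e_0+\Sigma_1+\cdots+\Sigma_k$ has dimension $2k+1$ precisely when $T$ contains a perfect three-dimensional matching, which is NP-hard to decide.
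\end{example}

For such fans the right-hand side of \eqref{eq:Formula} is much worse, already for two equal summands. Define
\begin{equation}\label{eq:adim}
\adim(\Sigma):=\min_R\big(2\dim(\Sigma+R)-\dim R\big)=\min_R\big(\dim R+2\dim(\Sigma/R)\big).
\end{equation}
Draisma, Rau, and Yuen \cite{DRY} proved that the amoeba of an irreducible $X\subseteq(\CC^*)^n$ has dimension $\adim(\Trop(X))$. They asked whether $\adim$ is computable on pure, balanced, rational complexes that are connected in codimension one. They also left open whether real subspaces can do better than rational ones.

\begin{thm}\label{thm:H10}
Computing $\adim$ on pure, balanced fans that are connected in codimension one is Turing equivalent to deciding whether an integer polynomial has a rational zero. Moreover, for some such fan the minimum in \eqref{eq:adim} drops when real subspaces are allowed.
\end{thm}

By the recent preprint \cite{Ope}, the existence of rational zeros is undecidable. Granting that result, which our proof does not use, the question of \cite{DRY} has a negative answer.

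Finally, for matroid fans the projection oracles in Theorem~\ref{thm:Main} cannot be replaced by rank oracles.

\begin{thm}\label{thm:Three}
Consider the problem of deciding whether
\[ \dim\big(\Sigma(M_1)+\Sigma(M_2)+\Sigma(M_3)\big)=3t \]
for loopless matroids on a set of size $3t$, where $t\geq3$. In the worst case, a deterministic algorithm needs at least $2^{t-1}$ rank evaluations, and a randomised algorithm with error probability at most $1/3$ needs at least $2^{t-1}/3$. This holds even when $M_2$ and $M_3$ are fixed partition matroids. When the rank functions are given by Boolean circuits, the problem is NP-hard.
\end{thm}

\subsection{Relation to earlier work}
For one-dimensional fans, \eqref{eq:Formula} is Rado's theorem on independent transversals of sets of vectors \cite{Rad}, and Edmonds's matroid intersection algorithm \cite{Edm} evaluates it. For hypersurfaces, the intersection test in Corollary~\ref{cor:Appl}(1) specialises to testing the positivity of a mixed volume \cite{DGH}. For two copies of a complex variety, \eqref{eq:Formula} is in essence the theorem of \cite{DRY}, and results of this type for abelian varieties are in \cite{Deb}. We regard Proposition~\ref{prop:Formula} as a tool, and prove it because we need it in all characteristics and for non-representable matroids. The contributions of this paper are the three theorems.

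Our algorithm calls the noncommutative rank algorithm of Ivanyos, Qiao, and Subrahmanyam \cite{IQS}, through a reduction used for Brascamp--Lieb inequalities in \cite{GGOW}. These works, like \cite{HH}, deal with dimension functions built from given subspaces, whereas each term $\dim(\Sigma_i/R)$ is a {\em maximum} over many subspaces. We handle the maxima by a local search. Its potential function is inspired by Fujishige's description of the principal partition by a base of minimum norm \cite{Fuj}.

The sum of two matroid fans has dimension $\min\sum_j(r_M(P_j)+r_{M'}(P_j)-1)$, the minimum being over partitions of the ground set. Bernstein proves this without assuming representability \cite[Theorem 3.3]{Ber}. We note in passing that, together with the elementary inequality $\adim(\Sigma)\geq\dim(\Sigma+\Sigma)$, this gives the matroid conjecture of \cite{DEPRY}. The proof of Theorem~\ref{thm:Three} shows that there is no comparable formula for three matroids: an upper bound on the dimension cannot always be certified by polynomially many rank values.

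One natural case remains unsolved here. For three or more linear spaces of unbounded dimension, given by rational matrices, the Jacobian at a random point yields the dimension of the Hadamard product. We do not obtain a deterministic polynomial-time algorithm for this case. Theorem~\ref{thm:Main} reduces it to a projection oracle for a single linear space, and by Theorem~\ref{thm:Three} any solution must use representability.

\subsection{Organisation of this paper}
Sections~\ref{sec:Formula} and~\ref{sec:Adm} establish the two propositions above. The algorithm and its applications are in Section~\ref{sec:Algorithm}. Theorems~\ref{thm:H10} and~\ref{thm:Three} occupy Sections~\ref{sec:H10} and~\ref{sec:Three}, which can be read independently of the rest.

\section{Proof of Proposition~\ref{prop:Formula}}\label{sec:Formula}

Put $Z:=\Sigma_1+\cdots+\Sigma_k$ and $D:=\dim Z$. The inequality $\leq$ in \eqref{eq:Formula} holds for all fans, because $D\leq\dim R+\dim(Z/R)$ and $Z/R$ is the sum of the $\Sigma_i/R$.

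For the converse, note that $Z$ and the $\Sigma_i$ are pure, being linear images of the product. Write each $\Sigma_i$ as a finite union of cones of dimension $\dim\Sigma_i$. Call a tuple $(\sigma_1,\ldots,\sigma_k)$ of these cones {\em good} if $\sigma_1+\cdots+\sigma_k$ has dimension $D$. By purity, $Z$ is the union of the sums of good tuples. Let $\cH$ be the set of spans of these sums. Equivalently, $\cH$ consists of the $D$-dimensional subspaces $H$ with $\dim(H\cap Z)=D$.

\begin{lm}\label{lm:Kernel}
Let $(\sigma_1,\ldots,\sigma_k)$ be good, and let $v_i\in\langle\sigma_i\rangle$ satisfy $\sum_iv_i=0$. Then every $v_i$ lies in every $H\in\cH$.
\end{lm}

\begin{proof}
Fix $H\in\cH$ and consider the linear maps
\[ s(x):=x_1+\cdots+x_k,\qquad s_H(x):=(s(x),\ x_1+H,\ldots,x_k+H)\in\RR^n\times(\RR^n/H)^k. \]
Choose $\zeta\in H\cap Z$ outside all those spans $\langle\tau_1+\cdots+\tau_k\rangle$, for tuples of our cones, that do not contain $H$. Let $O$ be an open neighbourhood of $\zeta$ that meets only those sums $\tau_1+\cdots+\tau_k$ that contain $\zeta$. The span of such a sum contains $H$ and has dimension at most $D$, so it equals $H$.

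It follows that every $x\in\prod_i\Sigma_i$ with $s(x)\in O$ has all $x_i$ in $H$. Thus a nonempty open subset of $s_H(\prod_i\Sigma_i)$ lies in $H\times\{0\}$. As this image is pure, its dimension is at most $D$.

Now restrict both maps to $\prod_i\langle\sigma_i\rangle$. There $s$ has rank $D$, while $s_H$ has rank at most $D$ and determines $s$. So the two restrictions have the same kernel, and $s_H(v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Formula}]
Let $R:=\bigcap_{H\in\cH}H$. If $R=0$, then by Lemma~\ref{lm:Kernel} the spans of the cones in a good tuple are independent, so $D=\sum_i\dim\Sigma_i$.

In general, the fans $\Sigma_i/R$ have an admissible product. Their sum $Z/R$ is covered by the spaces $H/R$ with $H\in\cH$, and it meets each of them in a set of full dimension $D-\dim R$. These spaces intersect in zero. The previous case therefore gives $D-\dim R=\sum_i\dim(\Sigma_i/R)$.
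\end{proof}

\section{Tropicalisations and matroid fans are admissible}\label{sec:Adm}

\subsection{Tropicalisations}
The fan $\prod_i\Trop(X_i)$ is the tropicalisation of the irreducible variety $\prod_iX_i$. Its image under an integer matrix is the tropicalisation of the closure of a monomial image of that variety. That closure is irreducible, so its tropicalisation is pure; see \cite[Corollary 3.2.13 and Theorem 3.3.5]{MS}. This proves the first half of Proposition~\ref{prop:Adm}.

\subsection{Matroid fans}
A product of matroid fans is the fan of the direct sum. So it suffices to treat one fan $\Sigma=\Sigma(M)\subseteq\RR^E$, of dimension $d$, say.

We use tropical intersection theory as in \cite{AR}. All functions are rational and conewise linear. The product $f\cdot C$ of a function and a cycle is zero if $f$ vanishes on the support of $C$. If $C$ has positive weights on some cones of a complete simplicial fan on which $f$ is strictly convex, then $f\cdot C$ has positive weights on all facets of those cones.

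We also need the Hodge index inequality for matroid fans. If $d\geq2$, the functions $a,a_3,\ldots,a_d$ are convex on $\RR^E$, and $q(f,g):=\deg(f\cdot g\cdot a_3\cdots a_d\cdot\Sigma)$, then
\begin{equation}\label{eq:Hodge}
q(f,a)^2\geq q(f,f)\,q(a,a)\quad\text{for every function }f.
\end{equation}
This is due to Adiprasito, Huh, and Katz \cite{AHK} for the standard subdivision, and it extends to the other quasi-projective simplicial subdivisions by \cite[Theorem 1.6 and Section 5]{ADH}. To match the conventions there, add a coloop to $M$ and take the quotient of the resulting fan by $\RR\one$; this gives back $\Sigma$. In particular, $\Sigma$ is a union of cones of a complete simplicial fan that carries a strictly convex function $\omega$.

\begin{proof}[Proof of the second half of Proposition~\ref{prop:Adm}]
Let $\pi:\RR^E\to\RR^n$ be given by an integer matrix, and put $e:=\dim\pi(\Sigma)$. We may assume $e\geq1$. For $1\leq j\leq e$, the cycle
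\[ C_j:=\pi_*(\omega^{d-j}\cdot\Sigma) \]
is nonzero and has positive weights. Its support $Z_j$ is the union of the images of the $j$-dimensional cones of $\Sigma$ on which $\pi$ is injective. By Carath\'eodory's theorem, $\pi(\Sigma)=Z_1\cup\cdots\cup Z_e$. We must show that $\pi(\Sigma)=Z_e$.

Otherwise, pick a rational point $z\in\pi(\Sigma)\setminus Z_e$. Choose a complete simplicial fan $\Delta$ in $\RR^n$, with a strictly convex function $\alpha$, such that $z$ spans a ray of $\Delta$ and each $C_j$ is given by weights on cones of $\Delta$. Let $\varphi\geq0$ be linear on the cones of $\Delta$, equal to $1$ at $z$, and zero on all other rays. Then $\varphi$ vanishes on $Z_e$.

Suppose that $\varphi$ vanishes on $Z_j$, where $j\geq2$. Write $\alpha,\varphi$ also for their pull-backs, and set
\[ q(f,g):=\deg(f\cdot g\cdot\alpha^{j-2}\cdot\omega^{d-j}\cdot\Sigma). \]
The projection formula gives $q(\varphi,\varphi)=q(\varphi,\alpha)=0$ and $q(\alpha,\alpha)=\deg(\alpha^j\cdot C_j)>0$. For rational $\epsilon>0$, inequality \eqref{eq:Hodge} with $f=\varphi+\epsilon\omega$ and $a=\alpha$ reads
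\[ \epsilon^2q(\omega,\alpha)^2\geq\big(2\epsilon\, q(\varphi,\omega)+\epsilon^2q(\omega,\omega)\big)\,q(\alpha,\alpha). \]
Letting $\epsilon$ tend to zero, we obtain
\[ 0\geq q(\varphi,\omega)=\deg(\varphi\cdot\alpha^{j-2}\cdot C_{j-1}). \]
The right-hand side is a combination, with positive coefficients, of the values of $\varphi$ at the generators of all rays of $\Delta$ in $Z_{j-1}$. Hence $\varphi$ vanishes on $Z_{j-1}$. By descending induction it vanishes on $\pi(\Sigma)$, contrary to $\varphi(z)=1$.
\end{proof}

\section{An algorithm for minimising $F$}\label{sec:Algorithm}

\subsection{Two subroutines}
The first subroutine finds a single oracle answer that is optimal for a whole chain of subspaces.

\begin{lm}\label{lm:Chain}
Given a projection oracle for an admissible fan $\Sigma$ and a chain of subspaces, one can find in polynomial time a member $L$ of the test set with $\dim(L/R)=\dim(\Sigma/R)$ for all $R$ in the chain.
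\end{lm}

\begin{proof}
Call a set $I$ of linear forms {\em free} if the image of $\Sigma$ in $\RR^I$ has dimension $|I|$. This is decided by one oracle call, at the common kernel of $I$.

Suppose that $I\subseteq R^\perp$ is free and that $|I|<\dim(\Sigma/R)$. Since $\Sigma/R$ is pure, $I$ is linearly independent on some cone of $\Sigma/R$ of dimension $\dim(\Sigma/R)$. So any basis of $R^\perp$ contains a form whose addition to $I$ gives a larger free set.

Now go through the chain from the largest space to the smallest, starting with $I=\emptyset$. At each $R$, enlarge $I$ in this way until it has $\dim(\Sigma/R)$ elements. Let $L$ be the oracle answer for the final $I$. Then $I$ is linearly independent on $L$, and for each $R$ in the chain it contains $\dim(\Sigma/R)$ forms that vanish on $R$. Thus $\dim(L/R)\geq\dim(\Sigma/R)$. The reverse inequality holds for every member of a test set.
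\end{proof}

The second subroutine rests on the following theorem of \cite{IQS}. Given a basis of a space $\mathcal{B}$ of linear maps $A\to A'$ over $\QQ$, one can find in deterministic polynomial time, in the bit model, a subspace $U\subseteq A$ that minimises $\dim\mathcal{B}(U)-\dim U$. Here $\mathcal{B}(U)$ is the span of all images of $U$. (The rectangular case follows from the square one by padding with zeros.)

\begin{lm}\label{lm:Min}
Given subspaces $L_1,\ldots,L_m$ and a positive integer $p$ in unary, one can find in polynomial time a subspace $R$ that minimises $p\dim R+\sum_a\dim(L_a/R)$.
\end{lm}

\begin{proof}
Work over $\QQ$, and put $A:=\bigoplus_aL_a$ and $A':=(\QQ^n)^{\oplus p}$. Let $\mathcal{B}$ be spanned by the $mp$ maps that project to one $L_a$ and include it into one copy of $\QQ^n$. For $U\subseteq A$, let $R$ be the span of all components of vectors in $U$. Then $\mathcal{B}(U)=R^{\oplus p}$ and $U\subseteq\bigoplus_a(L_a\cap R)$, so
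\[ \dim A+\dim\mathcal{B}(U)-\dim U\geq p\dim R+\sum_a\dim(L_a/R). \]
If instead $R$ is arbitrary and $U:=\bigoplus_a(L_a\cap R)$, then the opposite inequality holds. Hence an optimal $U$ yields an optimal $R$.
\end{proof}

\subsection{The local search}
Put
\[ b:=kn,\qquad N:=34\,b^2n^2,\qquad G(R):=\sum_{i=1}^k\dim(\Sigma_i/R). \]
The algorithm maintains $N$ tuples $(L_1^s,\ldots,L_k^s)$, $s\in[N]$, with $L_i^s$ in the test set of $\Sigma_i$. Initially these are the oracle answers for $R=0$. The tuples define functions on subspaces by
\[ c_s(R):=\sum_{i=1}^k\dim(L_i^s/R),\qquad h:=\sum_{s=1}^Nc_s,\qquad f_p(R):=p\dim R+h(R)\quad(p\in[N]). \]
Note that $0\leq c_s\leq G\leq b$. The function $R\mapsto\dim(L/R)=\dim L-\dim(L\cap R)$ is submodular, and hence so is each $f_p$:
\[ f_p(R)+f_p(R')\geq f_p(R+R')+f_p(R\cap R'). \]

\begin{lm}\label{lm:Nested}
If $R$ minimises $f_p$ and $R'$ minimises $f_{p'}$, where $p<p'$, then $R'\subseteq R$.
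\end{lm}

\begin{proof}
Submodularity gives
\[ f_p(R)+f_{p'}(R')\geq f_p(R+R')+f_{p'}(R\cap R')+(p'-p)\big(\dim R'-\dim(R\cap R')\big). \]
By the minimality of $R$ and $R'$, the last term is zero.
\end{proof}

One {\em round} of the algorithm consists of the following steps.
\begin{enumerate}
\item For each $p\in[N]$, compute a minimiser $R_p$ of $f_p$ by Lemma~\ref{lm:Min}. Use the oracles to compute $F(R_p)$, and record the pair $(R_p,F(R_p))$.
\item The $R_p$ form a chain by Lemma~\ref{lm:Nested}. Apply Lemma~\ref{lm:Chain} to this chain and each $\Sigma_i$. This gives a tuple $(L_1,\ldots,L_k)$ whose function $c(R):=\sum_i\dim(L_i/R)$ satisfies $c(R_p)=G(R_p)$ for all $p$.
\item Choose $s$ that minimises $\sum_pc_s(R_p)$, and replace the $s$-th tuple by $(L_1,\ldots,L_k)$.
\end{enumerate}
We measure progress by the integer
\[ \Phi:=\sum_{p=1}^N\min_Rf_p(R). \]
Evaluating each $f_p$ at $\RR^n$ shows that $0\leq\Phi\leq nN^2$.

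\begin{lm}\label{lm:Progress}
If none of the spaces $R_p$ computed in a round minimises $F$, then that round strictly increases $\Phi$.
\end{lm}

\begin{proof}
The round adds the function $u:=c-c_s$ to every $f_p$, and $|u|\leq b$. We first show that $u$ is large on average over the old minimisers, and then that most of them remain minimisers.

Let $D:=\min F$. Since $h\leq NG$, we have $f_p\leq NF$, and so $f_p(R_p)\leq ND$. By assumption, $F(R_p)\geq D+1$. Therefore
\[ NG(R_p)-h(R_p)=NF(R_p)-f_p(R_p)-(N-p)\dim R_p\geq N-(N-p)n. \]
The left-hand side is also nonnegative. Summing over $p$ gives
\[ \sum_{p=1}^N\big(NG(R_p)-h(R_p)\big)\geq\sum_{j=0}^{N/n-1}(N-jn)\geq\frac{N^2}{2n}. \]
By the choice of $c$ and $s$, it follows that
\begin{equation}\label{eq:Gain}
\sum_{p=1}^Nu(R_p)\geq\frac{N}{2n}=17\,b^2n.
\end{equation}

Call $p$ {\em stable} if $p\pm2b\in[N]$ and $R_{p-2b}=R_{p+2b}$. The chain $(R_p)$ has at most $n$ strict inclusions, so at most $4bn+4b\leq8bn$ indices are not stable.

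Let $p$ be stable. Then $R_p$ minimises both $f_{p-2b}$ and $f_{p+2b}$. Hence every $R'$ that contains $R_p$ or is contained in $R_p$ satisfies
\[ f_p(R')-f_p(R_p)\geq2b\,|\dim R'-\dim R_p|. \]
For an arbitrary $R\neq R_p$, at least one of $R+R_p$ and $R\cap R_p$ differs from $R_p$. So submodularity yields
\[ f_p(R)-f_p(R_p)\geq\big(f_p(R+R_p)-f_p(R_p)\big)+\big(f_p(R\cap R_p)-f_p(R_p)\big)\geq2b. \]
As $|u|\leq b$, the space $R_p$ also minimises $f_p+u$. Thus the $p$-th term of $\Phi$ changes by exactly $u(R_p)$.

For any other $p$, the change is at least $-b\geq u(R_p)-2b$. By \eqref{eq:Gain}, the total change in $\Phi$ is at least $17b^2n-2b\cdot8bn>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
Run $nN^2+1$ rounds and return a recorded pair $(R,F(R))$ with the least value of $F$. The integer $\Phi$ cannot increase in all these rounds. So $R$ minimises $F$ by Lemma~\ref{lm:Progress}, and $F(R)$ is the required dimension by Proposition~\ref{prop:Formula}. Each round starts from a list of $kN$ oracle answers. Hence bit-lengths do not accumulate from round to round, and the total time is polynomial.

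Now suppose that the test sets are given as lists. For any fan $\Sigma'$ we have
\[ \dim(\Sigma_1+\Sigma')=\max_{L\in\cL_1}\dim(L+\Sigma'), \]
as one sees by applying the definition of a test set to the spans of the cones of $\Sigma'$. Moreover, $L\times\Sigma_2\times\cdots\times\Sigma_k$ is admissible. Indeed, a linear image of it is invariant under translation by the image of $L$, and the quotient is a linear image of the original product. So we can run the algorithm with each $L\in\cL_1$ in place of $\Sigma_1$, and keep one that preserves the dimension. Repeating this for $\Sigma_2,\ldots,\Sigma_k$ produces $L_1,\ldots,L_k$. \qed

\subsection{Proof of Corollary~\ref{cor:Appl}}
In each case, Proposition~\ref{prop:Adm} supplies admissibility.

(1) The first claim is immediate. For the second, let $T:=(\KK^*)^n$. The set of $(t_1,\ldots,t_k)$ with $\bigcap_it_i^{-1}X_i\neq\emptyset$ is the product in $T^k$ of the diagonal torus and the $k$ varieties $X_i$, each placed in its own factor. This constructible set contains a general point precisely when it has dimension $nk$.

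(2) Let $\Sigma:=\sum_i\Trop(X_i)$. By the theorem of \cite{DRY}, formula \eqref{eq:adim}, and Proposition~\ref{prop:Formula}, the amoeba has dimension $\dim(\Sigma+\Sigma)$. This is a sum of $2k$ given fans.

(3) A matroid of rank at most $r$ on $[n]$ has at most $n^r$ maximal chains of flats, and these can be listed.

(4) Let $X_i\subseteq(\CC^*)^n$ be the variety parametrised by $(g_{i1},\ldots,g_{in})$. The transcendence degree equals $\dim(X_1\cdots X_k)$, so we only need a test set for each $\Trop(X_i)$. Let $\delta$ bound the degrees, put $g:=\prod_jg_{ij}$, and let $J$ be the $n\times r$ matrix of logarithmic derivatives of the $g_{ij}$. We take the column spaces of $J(x)$ for all $x\in\{0,\ldots,(r+1)n\delta\}^r$ with $g(x)\neq0$.

To see that this is a test set, let $W$ be an integer matrix with kernel $R$. By the Jacobian criterion, $\dim(\Trop(X_i)/R)$ is the generic rank of $WJ$. The product of $g$ and a largest nonzero minor of $gWJ$ is a polynomial of degree at most $(r+1)n\delta$, so it is nonzero somewhere on the grid. The generic rank is attained there, and it is exceeded nowhere. \qed

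\section{Proof of Theorem~\ref{thm:H10}}\label{sec:H10}

The condition $\adim(\Sigma)\leq a$ asks for a rational matrix, whose columns form a basis of $R$, subject to finitely many rank conditions. It is therefore an existential sentence over $\QQ$, and reduces to the existence of a rational zero of one polynomial. We now give the opposite reduction.

For a space $A$ of linear forms and a subspace $S$, write $\rk_SA$ for the dimension of the restriction of $A$ to $S$. Then $\dim(A^\perp+S)=\dim A^\perp+\rk_SA$.

\subsection{From polynomials to incidences}

\begin{lm}\label{lm:Incidence}
From an integer polynomial $f$ one can compute a nonzero rational vector space $W$ and subspaces $P_1,\ldots,P_\ell\subseteq W^*$ such that $f$ has a rational zero if and only if
\begin{equation}\label{eq:Incidence}
\text{some two-dimensional subspace $S\subseteq W$ has $\rk_SP_j\leq1$ for all $j$.}
\end{equation}
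\end{lm}

\begin{proof}
We first pass to a projective variety. That this is possible is a result of R.~M.~Robinson (see \cite{Smo}); here is an argument. Let $\tilde f(u,v):=v^{\deg f}f(u/v)$, and consider the homogeneous system
\[ a^2+b^2=w^2,\qquad vw=a^2-2b^2,\qquad v^2+\sum_iu_i^2+\sum_{i=1}^4y_i^2=w^2,\qquad\tilde f(u,v)=0. \]
A nonzero rational solution has $w\neq0$. Then $(a,b)\neq0$, so $v\neq0$, and $f(u/v)=0$. Conversely, let $x$ be a rational zero of $f$. Set $w:=1$ and choose a rational point $(a,b)$ on the unit circle for which $v:=a^2-2b^2$ satisfies $v^2(1+\sum_ix_i^2)\leq1$. Put $u:=vx$, and obtain the $y_i$ from the four-square theorem.

After a Veronese embedding, this projective variety is given inside a rational subspace $U$ by equations $z_\alpha z_\beta=z_\gamma z_\delta$. If $U=0$, then $f$ has no rational zero and we take $W$ one-dimensional. Otherwise let $W:=U\oplus U$. We require that $S$ has an image of dimension at most one under each of the maps
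\[ (x,y)\mapsto x,\qquad(x,y)\mapsto y,\qquad(x,y)\mapsto x+y,\qquad(x,y)\mapsto(x_\alpha+y_\gamma,\ x_\delta+y_\beta), \]
with one map of the last kind for each equation. Each $P_j$ is spanned by the coordinates of one of these maps.

For two-dimensional $S$, the first three conditions say that $S=\langle z\rangle\oplus\langle z\rangle$ for a nonzero $z\in U$. The remaining ones say that $(z_\alpha,z_\delta)$ and $(z_\gamma,z_\beta)$ are dependent, that is, $z_\alpha z_\beta=z_\gamma z_\delta$.
\end{proof}

\subsection{From incidences to fans}
Let $m:=\dim W$. Our ambient space is
\[ K\oplus W\oplus J,\qquad J:=J_1\oplus\cdots\oplus J_5, \]
where $K=\RR^4$ has coordinates $\kappa_1,\ldots,\kappa_4$ and each $J_i$ has dimension $m$. We list spaces $A=B\oplus C$ of linear forms, with $B\subseteq K^*\oplus W^*$ and $C\subseteq J^*$. The dimension of $C$ is always chosen so that $\dim A=5m$.
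\begin{enumerate}
\item For $i=1,\ldots,5$, take $B=W^*$, and let $C$ be the annihilator of $J_i$ in $J^*$.
\item Take $B=\langle\kappa_1,\kappa_2\rangle$ and $B=\langle\kappa_3,\kappa_4\rangle$, with two spaces $C$ that together span $J^*$.
\item For each $j$, take $B=\langle\kappa_1\rangle\oplus P_j$ with any $C$.
\item Join each space above to $J^*$ by repeatedly replacing $B$ by a hyperplane of $B$ and enlarging $C$ by one dimension. Add all the spaces so obtained to the list.
\end{enumerate}
Let $\Sigma$ be the union of the spaces $A^\perp$, subdivided by a hyperplane arrangement in which they are all flats. It is pure of dimension $d:=m+4$, and it is balanced with weights $1$. Consecutive spaces in (4) have annihilators that meet in dimension $d-1$, so $\Sigma$ is connected in codimension one.

\begin{lm}\label{lm:Gadget}
We have $\adim(\Sigma)\leq2d-2$ if and only if \eqref{eq:Incidence} holds.
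\end{lm}

\begin{proof}
For a subspace $R$, let $\rho$ be the maximum of $\rk_RA$ over the list. Then
\[ 2\dim(\Sigma+R)-\dim R=2d+(2\rho-\dim R). \]
If $S$ is as in \eqref{eq:Incidence}, take $R:=K\oplus S$. All of $J^*$ vanishes on $R$, and every $B$ in the list has $\rk_RB\leq2$. So $2\rho-\dim R\leq4-6=-2$.

Conversely, suppose that $2\rho-\dim R\leq-2$. Let $S$ be the projection of $R$ to $W\oplus J$, and put $u:=\dim S$. The spaces in (2) show that
\[ \dim R\leq2\min(\rho,2)+u. \]
The $i$-th space in (1) has rank $u-\dim(S\cap J_i)$ on $R$. Since $\sum_i\dim(S\cap J_i)\leq u$, we get $\rho\geq u-\lfloor u/5\rfloor$.

If $u\geq5$, then $2\rho-\dim R\geq8u/5-4-u\geq-1$, a contradiction. So $u\leq4$, hence $\rho\geq u$, and
\[ -2\geq2\rho-\dim R\geq\big(\rho-2\min(\rho,2)\big)+(\rho-u)\geq-2. \]
Equality throughout forces $\rho=u=2$ and $\dim R=6$. Hence $R=K\oplus S$.

In (2), the space $B$ already has rank two on $K$, so both spaces $C$ vanish on $S$. They span $J^*$, and therefore $S\subseteq W$. Finally, (3) gives $1+\rk_SP_j\leq2$ for all $j$.
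\end{proof}

Lemmas~\ref{lm:Incidence} and~\ref{lm:Gadget} prove the first assertion of Theorem~\ref{thm:H10}. For the second, run the construction from the Veronese step onwards on the projective variety $x^2=2y^2$, which has real points but no rational ones. The arguments apply without change to real subspaces. So the real minimum is at most $2d-2$, while $\adim(\Sigma)>2d-2$. \qed

\section{Proof of Theorem~\ref{thm:Three}}\label{sec:Three}

We hide one basis among exponentially many circuit-hyperplanes, as Jensen and Korte \cite{JK} and Lov\'asz \cite{Lov} did for matroid parity. The family of circuit-hyperplanes is suggested by the vanishing of the odd principal minors of a skew-symmetric matrix.

\subsection{The three matroids}
Let $E_0:=[t]\times\{0,1\}$, viewed as a union of $t$ {\em pairs}. An {\em odd transversal} is a set $\{(i,\epsilon_i)\mid i\in[t]\}$ with $\sum_i\epsilon_i$ odd. There are $2^{t-1}$ of these, and any two share at most $t-2$ elements. So for every family $\cT$ of odd transversals there is a sparse paving matroid $N_\cT$ on $E_0$ whose bases are the $t$-sets outside $\cT$. Its proper flats are the sets of size at most $t-2$, the members of $\cT$, and the $(t-1)$-sets that lie in no member of $\cT$.

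On $E:=[t]\times\{0,1,*\}$, let $M_1$ be the direct sum of $N_\cT$ and the parallel class $[t]\times\{*\}$. Let $M_2$ and $M_3$ be the direct sums of the following parallel classes:
\begin{align*}
M_2:&\quad[t]\times\{0\}\quad\text{and}\quad\{(i,1),(i,*)\}\ \text{ for }i\in[t];\\
M_3:&\quad[t]\times\{1\}\quad\text{and}\quad\{(i,0),(i,*)\}\ \text{ for }i\in[t].
\end{align*}

\begin{lm}\label{lm:Hidden}
The sum $\Sigma(M_1)+\Sigma(M_2)+\Sigma(M_3)$ has dimension $3t$ if and only if some odd transversal is missing from $\cT$.
\end{lm}

\begin{proof}
The fans of $M_2$ and $M_3$ are the spaces of vectors that are constant on the respective classes. They have dimension $t+1$ and meet in $\RR\one$. By a dimension count, their sum is the kernel of the surjection
\[ \pi:\RR^E\to\RR^t/\RR\one,\qquad x\mapsto(x_{i0}+x_{i1}-x_{i*})_{i\in[t]}. \]
So the sum of all three fans has dimension $3t$ precisely when $\dim\pi(\Sigma(M_1))=t-1$. On $\Sigma(M_1)$ the coordinates $x_{i*}$ are all equal, and may be ignored. Thus we ask for a maximal chain $F_1\subset\cdots\subset F_{t-1}$ of nonempty proper flats of $N_\cT$ such that the vectors
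\[ \pi(\one_{F_j})=\big(|F_j\cap\{(i,0),(i,1)\}|\big)_{i\in[t]} \]
are independent modulo $\one$.

Suppose that the odd transversal $T$ is not in $\cT$. No other odd transversal contains $t-1$ elements of $T$, so all proper subsets of $T$ are flats. Let $F_j$ consist of the elements of $T$ in the first $j$ pairs. The resulting vectors $e_1+\cdots+e_j$, for $j<t$, are independent modulo $\one$.

Now suppose that $\cT$ contains all odd transversals, and take any maximal chain. If $F_{t-1}\in\cT$, then $F_{t-2}$ misses two pairs, and $F_{t-1}$ meets each of them once. Otherwise $F_{t-1}$ is a $(t-1)$-set that extends to no odd transversal. It then contains a whole pair, and hence misses two pairs. In both cases there are two coordinates that agree in every $\pi(\one_{F_j})$. So these vectors do not span $\RR^t/\RR\one$.
\end{proof}

\subsection{The lower bounds}
Compare the instance in which $\cT$ is the full family with the instance in which only $T$ is missing. By Lemma~\ref{lm:Hidden} they have different answers. Their rank functions differ only for $M_1$, and only on sets $X$ with $X\cap E_0=T$.

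On the first instance, a deterministic algorithm must therefore evaluate such a set for each of the $2^{t-1}$ odd transversals $T$. For the same reason, no smaller collection of rank values certifies the answer. A randomised algorithm must evaluate such a set with probability at least $1/3$ for each $T$, so it makes at least $2^{t-1}/3$ evaluations in expectation.

Finally, given a Boolean formula in $t-1$ variables, let $\cT$ consist of the odd transversals for which $(\epsilon_1,\ldots,\epsilon_{t-1})$ does not satisfy it. Circuits for the three rank functions can be constructed in polynomial time. By Lemma~\ref{lm:Hidden}, the sum has dimension $3t$ precisely when the formula is satisfiable. \qed

\end{document}
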